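\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\sha}{\mathalpha}{cyrletters}{"58}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\tors}{\mathrm{tors}}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
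\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title[Large regulators and small $\sha$]
{On the regulators and Tate--Shafarevich groups\\ of a cubic Artin--Schreier family}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\F_r$ be a finite field of characteristic $p\ge7$, let $q$ be a power of $r$ which is a square, and let $E$ be the elliptic curve $y^2=x^3+x^2-3(t^q-t)^2$ over $\F_r(t)$. We determine the prime-to-$p$ part of the Tate--Shafarevich group $\sha(E)$ in terms of the action of Frobenius on an Airy sheaf. For $p=7$ and $p=13$ we deduce that, as $q\to\infty$, the group $\sha(E)$ has order $H(E)^{o(1)}$ and the regulator is $H(E)^{1+o(1)}$, where $H(E)$ is the exponential height. The exponent in Lang's upper bound for the regulator is therefore optimal over every rational function field of these characteristics with finite field of constants. For $p=11$ and $p=17$ we obtain regulators at least $H(E)^{3/5-o(1)}$ and $H(E)^{3/4-o(1)}$ respectively.
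\end{abstract}

\subjclass[2020]{Primary 11G05, 11G40; Secondary 11T23, 14F22, 14J27}
\maketitle

\section{Introduction}
Let $r$ be a power of a prime $p\ge7$, and let $q=r^n$ be a perfect square. This paper concerns the non-isotrivial elliptic curve
\[
E:\quad y^2=x^3+x^2-3(t^q-t)^2
\]
over $K=\F_r(t)$. We compare its regulator $\Reg(E)$ and the order of its Tate--Shafarevich group $\sha(E)$ with its exponential height $H(E)=r^{(q+2)/3}$, for $K$ fixed and $q$ large.

Lang \cite{Lan83} conjectured that $\Reg(E)|\sha(E)|\le H(E)^{1+o(1)}$ for elliptic curves over $\Q$. Over function fields this is a theorem whenever $\sha(E)$ is finite \cite{GS95,HP16}, and the product is known to reach $H(E)^{1+o(1)}$ in a number of families \cite{HP16,Gri19,Ulm19}. The factor $|\sha(E)|$ can reach this size by itself \cite{GU20,GdW19}. One expects that the regulator can too, so that Mordell--Weil groups really are as hard to compute as Lang's bound allows (see \cite{Hin07}). This requires a family in which $\sha(E)$ is small at all primes simultaneously, much as a real quadratic field with a large unit must have a small class number. The works just cited do not provide such a family.

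We show that the curves $E$ form one when $p=7$ or $p=13$. In these characteristics, for every $r$,
\[
|\sha(E)|=H(E)^{o(1)}\qquad\text{and}\qquad\Reg(E)=H(E)^{1+o(1)}\qquad(q\to\infty).
\]
If moreover $p\nmid n$, then $\log|\sha(E)|$ has exact order of magnitude $q/\log q$, and $\Reg(E)/H(E)$ tends to infinity faster than any power of $\log H(E)$. When $p=11$ or $17$, the prime-to-$p$ part of $\sha(E)$ is again negligible, and we obtain a weaker lower bound for the regulator. These assertions make up Theorem~\ref{thm:main}. Our description of the prime-to-$p$ part of $\sha(E)$ as an abelian group (Theorem~\ref{thm:structure}) is valid for all $p\ge7$, but our estimate of its order fails for $p\ge19$, and we do not settle the question in those characteristics.

The curve $E$ is an instance of the construction of Pries and Ulmer \cite{PU16}, the Artin--Schreier variant of one due to Berger \cite{Ber08}. It therefore satisfies the Birch and Swinnerton-Dyer (BSD) conjecture. We compute and estimate the special value of its $L$-function by the methods which Griffon \cite{Gri19} developed for a family governed by Kloosterman sums. We bound the $p$-part of $\sha(E)$ by combining Stickelberger's theorem with the BSD formula, as Griffon and Ulmer do in \cite{GU20}. Away from $p$ we compute $\sha(E)$ as a Brauer group, in the manner of \cite{Ulm19}, and find that it records the moduli for which Frobenius acts as a scalar on a sheaf of rank two. A link of this kind, and the use of Chebotarev's theorem to exploit it, appear in the work of Cojocaru and Duke \cite{CD04} on reductions of an elliptic curve over $\Q$. The Chebotarev estimate is useful only for moduli up to about $q^{1/2}$. Two facts exclude larger prime powers when $p\le17$: the discriminant of Frobenius splits into two factors because $q$ is a square, and a large power of $p$ divides each factor.

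Section~\ref{s:basic} records the local invariants of $E$. Section~\ref{s:sums} treats cubic exponential sums, which are used in Section~\ref{s:L} to compute the $L$-function. Section~\ref{s:BSD} contains the BSD formula and the bound on the $p$-part of $\sha(E)$. In Section~\ref{s:sheaf} we study the monodromy of the relevant sheaf, and in Section~\ref{s:structure} we determine $\sha(E)$ away from $p$. The estimates are assembled in Section~\ref{s:size}.

In the table below, $\sha(E)'$ is the prime-to-$p$ part of $\sha(E)$, and $H=H(E)$.

\medskip
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{c|c|c|}
& $p=7,\ 13$ & $p=11,\ 17$\\ \hline
$\sha(E)'$ & \multicolumn{2}{c|}{$\cong\bigoplus_o(\Z/m(o)\Z)^2$\quad(Theorem~\ref{thm:structure})}\\ \hline
$\log|\sha(E)'|$ & \multicolumn{2}{c|}{$\asymp q/\log q$\quad(Proposition~\ref{prop:sha-size})}\\ \hline
$\sha(E)[p^\infty]$ & trivial if $p\nmid n$ & of order $\le H^{4/(p-1)+o(1)}$\\
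& (Corollary~\ref{cor:p-part}) & (Corollary~\ref{cor:p-part})\\ \hline
$\Reg(E)$ & $=H^{1+o(1)}$ & $\ge H^{1-4/(p-1)-o(1)}$\\
& (Theorem~\ref{thm:main}) & (Theorem~\ref{thm:main})\\ \hline
\end{tabular}
\end{center}

\section{Basic invariants}\label{s:basic}

\subsection{Notation}\label{ss:notation}
Throughout, $p\ge7$ is prime, $r=p^\nu$, $K=\F_r(t)$, and $q=r^n$ with $\nu n$ even. In particular $q\equiv1\pmod3$. Implied constants depend only on $r$ unless otherwise stated. We put $\tau=t^q-t$, so that
\begin{equation}\label{eq:model}
E:\quad y^2=x^3+x^2-3\tau^2.
\end{equation}
Three constants attached to $p$ will recur:
\[
g=\frac{p-1}2,\qquad b=\left\lceil\frac{p-1}3\right\rceil,\qquad
\delta=\begin{cases}0&\text{if }p\equiv1\pmod6,\\ 4/(p-1)&\text{if }p\equiv-1\pmod6.\end{cases}
\]
They satisfy
\begin{equation}\label{eq:constants}
g-b=\lfloor p/6\rfloor\ge1\qquad\text{and}\qquad\frac{2b}{p-1}=\frac{2+\delta}3.
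\end{equation}

Let $\EE\to\P^1$ be the minimal regular projective model of $E$, and let $c_v$ be the Tamagawa number at a place $v$. The exponential height is $H(E)=r^{\deg\Delta_{\min}/12}$. The regulator is formed with the $\Q$-valued height pairing, that is, the N\'eron--Tate pairing divided by $\log r$. Our general reference for these notions is \cite{Ulm11}.

\subsection{Bad fibers}\label{ss:fibers}
The model \eqref{eq:model} has $c_4=16$ and $\Delta=48\tau^2(4-81\tau^2)$. Since $d\tau/dt=-1$, the polynomial $\tau(4-81\tau^2)$ is squarefree. The model is thus minimal at all finite places. The reduction has type $\mathrm{I}_2$ at the divisors of $\tau$, has type $\mathrm{I}_1$ at the divisors of $4-81\tau^2$, and is good at the other finite places.

At infinity, rescale $x$ and $y$ by $t^{2h}$ and $t^{3h}$, where $h=(q+2)/3$. The new model is integral, its constant term has valuation $4$, and its discriminant has valuation $8$. The reduction is of type $\mathrm{IV}^*$, and
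\[
H(E)=r^{(q+2)/3}.
\]
The conductor has degree $3q+2$, so different values of $q$ give non-isogenous curves.

\begin{prop}\label{prop:basic}\mbox{}
\begin{enumerate}
\item The order of $E(K)_\tors$ divides $3$.
\item $\Reg(E)\prod_vc_v$ is an integer.
\end{enumerate}
\end{prop}

\begin{proof}
The $j$-invariant has simple poles, so it is not a $p$-th power, and $E(K)$ has no point of order $p$ \cite[Lect.~1, \S7]{Ulm11}. The torsion of order prime to $p$ injects into the component group of the additive fiber at infinity, whose order divides $3$. This proves (1).

Let $\Lambda=E(K)/E(K)_\tors$. Let $\Lambda^0\subset\Lambda$ be the image of the group of points which meet the identity component of every fiber. The index $[\Lambda:\Lambda^0]$ divides $\prod_vc_v$. On $\Lambda^0\times\Lambda$ the height pairing is an intersection number of divisors on $\EE$ with integer coefficients. Its determinant in bases of $\Lambda^0$ and $\Lambda$, which is $\pm[\Lambda:\Lambda^0]\Reg(E)$, is therefore an integer.
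\end{proof}

\section{Cubic exponential sums}\label{s:sums}

\subsection{Characters}
Fix an embedding of $\Qbar$ into $\C$, and one into $\Qbar_\ell$ for each prime $\ell$. Let $\ord$ be the resulting $p$-adic valuation, with $\ord(p)=1$. Fix a non-trivial character $\psi:\F_p\to\Qbar^\times$, and write $\psi_\F=\psi\circ\Tr_{\F/\F_p}$ for each finite extension $\F$ of $\F_p$.

\subsection{The sums}\label{ss:sums}
Let $f(u)=12u^3-u$. For $\F$ of cardinality $Q=p^\mu$ and $a\in\F^\times$, set
\[
A_\F(a)=-\sum_{u\in\F}\psi_\F(af(u)).
\]
As $f$ is odd, $A_\F(a)=A_\F(-a)$ is an integer of the real field $\Q(\mu_p)^+$. This field has degree $g$, and we write $\Nm$ for its norm to $\Q$. The conjugates of $A_\F(a)$ are the sums $A_\F(ca)$ with $c\in\F_p^\times$.

By Weil \cite{Wei48}, the series
\[
\sum_{P\in\F[X]\text{ monic}}\psi_\F\Bigl(a\sum_{P(u)=0}f(u)\Bigr)T^{\deg P},
\]
in which roots are counted with multiplicity, is a polynomial $(1-\alpha T)(1-\beta T)$ with $|\alpha|=|\beta|=Q^{1/2}$. For an extension $\F'/\F$ of degree $k$ one has $A_{\F'}(a)=\alpha^k+\beta^k$. Writing $P=X^2-e_1X+e_2$, we find
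\[
\alpha\beta=\sum_{e_1,e_2\in\F}\psi_\F\bigl(a(12e_1^3-36e_1e_2-e_1)\bigr)=Q,
\]
because the sum over $e_2$ vanishes unless $e_1=0$. We define $\theta_\F(a)\in[0,\pi]$ by $A_\F(a)=2Q^{1/2}\cos\theta_\F(a)$.

The following valuation goes back to Sperber \cite{Spe86}. We include a proof by the classical method of $p$-adic digits.

\begin{prop}\label{prop:ord}
For every $a\in\F^\times$ we have $\ord A_\F(a)=b\mu/(p-1)$. This is less than $\mu/2$, so $A_\F(a)^2\neq4Q$.
\end{prop}

\begin{proof}
Let $\omega$ be the Teichm\"uller character of $\F$, with $\omega(0)=0$ and the convention $0^0=1$. There is a unique expansion $\psi_\F(x)=\sum_{i=0}^{Q-1}\gamma_i\,\omega(x)^i$ valid for all $x\in\F$. Here $\gamma_0=1$, $\gamma_{Q-1}=-Q/(Q-1)$, and for the other $i$ the number $(Q-1)\gamma_i$ is the Gauss sum of $\omega^{-i}$. Stickelberger's theorem \cite[\S6.2]{Was97} gives $\ord\gamma_i=\sigma(i)/(p-1)$ for all $i$, where $\sigma(i)$ is the sum of the digits of $i$ in base $p$. Summing over $u$, we get
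\begin{equation}\label{eq:expansion}
-A_\F(a)=Q+(Q-1)\sum_{(i,j)}\gamma_i\gamma_j\,\omega(12a)^i\,\omega(-a)^j,
\end{equation}
where $(i,j)\ne(0,0)$ runs over the pairs in $\{0,\dots,Q-1\}^2$ with $3i+j\equiv0\pmod{Q-1}$. We show that $\sigma(i)+\sigma(j)\ge b\mu$ for these pairs, with equality for exactly one of them.

Let $i_k$ and $j_k$ be the digits of $i$ and $j$, indexed by $k\in\Z/\mu\Z$, and put
\[
z_k=\frac1{Q-1}\sum_{l=0}^{\mu-1}(3i_{k+l}+j_{k+l})p^l.
\]
Shifting the digits cyclically multiplies $i$ and $j$ by the same power of $p$ modulo $Q-1$, so every $z_k$ is a positive integer. Moreover $3i_k+j_k=pz_{k+1}-z_k$. We claim that
\begin{equation}\label{eq:digits}
i_k+j_k\ge b+z_{k+1}-z_k,
\end{equation}
and that the inequality is strict if $z_{k+1}\ge2$. If $z_k=z_{k+1}=1$, then $3(i_k+j_k)\ge p-1$, which gives \eqref{eq:digits}. In the other cases we use $3b\le p+1$ to write
\[
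3(i_k+j_k)-3(b+z_{k+1}-z_k)\ge(p-3)z_{k+1}+2z_k-(p+1).
\]
The right side is non-negative if $z_{k+1}=1$ and $z_k\ge2$, and it is at least $p-5>0$ if $z_{k+1}\ge2$. This proves the claim.

Summing \eqref{eq:digits} over $k$ gives $\sigma(i)+\sigma(j)\ge b\mu$. Equality holds precisely when all $z_k$ equal $1$ and $i_k+j_k=b$ for all $k$. As then $3i_k+j_k=p-1$, this means that every $(i_k,j_k)$ equals $((p-1)/3,0)$ if $p\equiv1\pmod 6$, and $((p-2)/3,1)$ otherwise. These digits do define a pair with $3i+j=Q-1$. Finally, $b\mu/(p-1)<\mu/2$ by \eqref{eq:constants}. Hence \eqref{eq:expansion} has a single term of least valuation.
\end{proof}

\subsection{Orbits}\label{ss:orbits}
Let $O$ be the set of orbits of $a\mapsto a^r$ on $\F_q^\times$. If $a\in o$, then $\F_o=\F_r(a)$ has degree $|o|$ over $\F_r$. The quantities of \S\ref{ss:sums} attached to $(\F_o,a)$ depend only on $o$, and we denote them by $A_o$, $\alpha_o$, $\beta_o$ and $\theta_o$.

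Call $o$ \emph{long} if $|o|=n$, and \emph{short} otherwise. The elements of short orbits have degree at most $n/2$ over $\F_r$, so
\begin{equation}\label{eq:orbits}
\sum_{o\text{ short}}|o|\le2q^{1/2},\qquad |O|=\frac qn+O(q^{1/2}),\qquad
\sum_{o\in O}\log|o|=\frac qn\log n+O(q^{1/2}).
\end{equation}

\section{The $L$-function by point counting}\label{s:L}

\subsection{A second model}\label{ss:second}
With $s=u+v$ and $w=u-v$ we have
\begin{equation}\label{eq:factor}
f(u)-f(v)=w(9s^2+3w^2-1).
\end{equation}
It follows that, for $\tau\ne0$, the formulas $x=\tau/w$ and $y=3sx$ identify the affine curve $f(u)-f(v)=\tau$ with the locus $x\ne0$ in the affine curve \eqref{eq:model}.

Let $\epsilon=\pm1$ be defined by $r\equiv\epsilon\pmod3$. We write the Hasse--Weil $L$-function of $E$ as a function of $T$, with central point $T=r^{-1}$.

\begin{thm}\label{thm:L}
We have
\[
L(E,T)=(1-\epsilon rT)\prod_{o\in O}\bigl(1-r^{|o|}T^{|o|}\bigr)\bigl(1-\alpha_o^2T^{|o|}\bigr)\bigl(1-\beta_o^2T^{|o|}\bigr).
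\]
\end{thm}

\begin{proof}
Let $\F=\F_{r^k}$ and $Q=r^k$. The quadratic character of $-3$ in $\F$ is $\epsilon^k$. For $c\in\F$, let $W(c)$ be the number of solutions in $\F^2$ of $y^2=x^3+x^2-3c^2$, and let $W'(c)$ be the number of solutions of $f(u)-f(v)=c$.

If $c\ne0$, then $W(c)=W'(c)+1+\epsilon^k$ by \S\ref{ss:second}. For $c=0$ we have $W(0)=Q-1$. By \eqref{eq:factor}, the curve $f(u)=f(v)$ is the union of a line and a conic with $Q-\epsilon^k$ points, meeting in two rational points. So $W'(0)=2Q-\epsilon^k-2$, and $W(0)=W'(0)+1+\epsilon^k-Q$.

The image of $t\mapsto t^q-t$ on $\F$ is the orthogonal complement of its kernel $\F\cap\F_q$ for the trace form. The number of $t\in\F$ with $t^q-t=c$ is therefore $\sum_{a\in\F\cap\F_q}\psi_\F(ac)$. Consequently
\[
\sum_{t\in\F}W'(t^q-t)=Q^2+\sum_{a\in(\F\cap\F_q)^\times}A_\F(a)^2,
\]
and so
\begin{align*}
\sum_{t\in\F}\bigl(W(t^q-t)-Q\bigr)&=\epsilon^kQ+\sum_{a\in(\F\cap\F_q)^\times}\bigl(A_\F(a)^2-Q\bigr)\\
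&=(\epsilon r)^k+\sum_{|o|\text{ divides }k}|o|\bigl(r^k+\alpha_o^{2k/|o|}+\beta_o^{2k/|o|}\bigr).
\end{align*}
The model \eqref{eq:model} is minimal at the finite places, and the reduction at infinity is additive. The left side is thus the coefficient of $T^k/k$ in $-\log L(E,T)$. The right side is the corresponding coefficient for the product in the statement.
\end{proof}

\subsection{The special value}
Let $\rho$ be the order of vanishing of $L(E,T)$ at $T=r^{-1}$, and let $L^*(E)$ be the value of $L(E,T)/(1-rT)^\rho$ at that point. By Proposition~\ref{prop:ord}, no $\sin\theta_o$ vanishes. Hence $\rho=|O|+(1+\epsilon)/2$, and
\begin{equation}\label{eq:L*}
L^*(E)=\frac{3-\epsilon}2\prod_{o\in O}4|o|\sin^2\theta_o
=\frac{3-\epsilon}2\prod_{o\in O}|o|\,\frac{4r^{|o|}-A_o^2}{r^{|o|}}.
\end{equation}

\section{The BSD formula and the $p$-part of $\sha(E)$}\label{s:BSD}

\subsection{A product of curves}\label{ss:product}
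Let $C^\circ$ be the smooth affine curve $z^q-z=f(u)$ over $\F_r$. Its smooth completion $C$ has one further point, which is rational. Let $U$ be the smooth affine surface
\[
U:\quad f(u)-f(v)=t^q-t.
\]
By \S\ref{ss:second}, $U$ is birational to $\EE$. The morphism
\begin{equation}\label{eq:cover}
C^\circ\times C^\circ\to U,\qquad\bigl((u,z),(v,z')\bigr)\mapsto(u,v,z-z')
\end{equation}
is finite \'etale of degree $q$. Over $\overline\F_r$ it is Galois with group $G=\F_q$, which acts by translating $z$ and $z'$ simultaneously.

Thus $\EE$ is dominated by a product of curves. The work of Tate \cite{Tat66} and Milne \cite{Mil75} then yields the following special case of \cite[Cor.~3.1.4]{PU16}.

\begin{thm}\label{thm:BSD}
The group $\sha(E)$ is finite, the rank of $E(K)$ is $\rho$, and
\[
\Reg(E)\,|\sha(E)|\prod_vc_v=|E(K)_\tors|^2\,r^{(q-1)/3}\,L^*(E).
\]
\end{thm}

\begin{cor}\label{cor:p-part}
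We have
\[
\ord|\sha(E)|\le\delta\nu\,\frac{q-1}3+\sum_{o\in O}\ord|o|.
\]
In particular, $\log|\sha(E)[p^\infty]|\le\delta\log H(E)+O(q\log n/n)$. If $p\equiv1\pmod6$ and $p\nmid n$, then $\sha(E)[p^\infty]=0$.
\end{cor}

\begin{proof}
By Proposition~\ref{prop:basic} and Theorem~\ref{thm:BSD}, $\ord|\sha(E)|$ is at most $\nu(q-1)/3+\ord L^*(E)$. By Proposition~\ref{prop:ord} and \eqref{eq:constants},
\[
\ord\frac{4r^{|o|}-A_o^2}{r^{|o|}}=\Bigl(\frac{2b}{p-1}-1\Bigr)\nu|o|=\frac{\delta-1}3\,\nu|o|.
\]
The first assertion follows from \eqref{eq:L*}, since $\sum_o|o|=q-1$. The others follow because every $|o|$ divides $n$ and $|O|\ll q/n$.
\end{proof}

\section{Monodromy of the Airy sheaf}\label{s:sheaf}

\subsection{The sheaf}\label{ss:sheaf}
Let $\ell\ne p$ be a prime and let $R=\Z_\ell[\mu_p]\subset\Qbar_\ell$. This is a discrete valuation ring with uniformizer $\ell$. Let $\LL_{\psi(af(u))}$ be the Artin--Schreier sheaf of $R$-modules on $\Gm\times\A^1$ over $\F_p$, and set
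\[
\VV=R^1\mathrm{pr}_{1!}\,\LL_{\psi(af(u))}.
\]
Along each fiber, $\LL_{\psi(af(u))}$ has Swan conductor $3$ at $u=\infty$. By Deligne's semicontinuity theorem \cite{Lau81}, $\VV$ is a lisse sheaf of free $R$-modules of rank $2$ on $\Gm$. Its stalk at $a$ is
\[
V_a=H^1_c(\overline\A{}^1,\LL_{\psi(af)})=H^1(\overline\A{}^1,\LL_{\psi(af)}).
\]
Here and below, a bar denotes extension of scalars to $\overline\F_p$. For $a\in\F^\times$, the geometric Frobenius $\Fr_{\F,a}$ acts on $V_a$ with characteristic polynomial $X^2-A_\F(a)X+|\F|$. In particular $\det\VV$ is geometrically trivial.

The sheaf $\VV\otimes\Qbar_\ell$ is the restriction to $\Gm$ of the Fourier transform of $f_*\Qbar_\ell/\Qbar_\ell$. The polynomial $f$ has two simple critical points, with critical values $\pm1/9$. Laumon's principle of stationary phase (\cite{Lau87}; see \cite[\S\S7.4, 7.5, 7.9]{Kat90}) therefore gives the local monodromy of $\VV\otimes\Qbar_\ell$:
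\begin{itemize}
\item At $0$, inertia acts by the sum of the two tame characters of order $3$.
\item At $\infty$, inertia acts by $\chi\otimes(\LL_{\psi(a/9)}\oplus\LL_{\psi(-a/9)})$, where $\chi$ is the tame quadratic character.
\end{itemize}
In $\PGL_2(R)$, the image of inertia at $0$ thus has order $3$. The image of inertia at $\infty$ has order $p$, with its single ramification break at $1$.

Let $\Gamma(\ell^\infty)$ and $\Gamma(\ell^k)$ be the images of the geometric fundamental group of $\Gm$ in $\PGL_2(R)$ and $\PGL_2(R/\ell^k)$. They do not depend on $q$.

\begin{prop}\label{prop:monodromy}\mbox{}
\begin{enumerate}
\item If $\ell\ge5$, then $\Gamma(\ell)$ has a subgroup isomorphic to $\PSL_2(\F_\ell)$.
\item The series $\sum_{\ell\ne p}\sum_{k\ge1}(\log\ell)/|\Gamma(\ell^k)|$ converges.
\item If $\ell\ge5$, the geometric monodromy group of $\VV\otimes\Qbar_\ell$ is $\SL_2$.
\end{enumerate}
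\end{prop}

\begin{proof}
Let $\Gamma$ be a finite quotient of $\Gamma(\ell^\infty)$. Its quotient by the normal closure of inertia at $\infty$ defines a cover of $\P^1$ which is tame at $0$ and unramified elsewhere, hence trivial. So $\Gamma$ is generated by elements of order $p$.

Take $\Gamma=\Gamma(\ell)$ with $\ell\ge5$. The kernel of reduction modulo $\ell$ is a pro-$\ell$ group, so $\Gamma$ contains elements of orders $3$ and $p$. By Dickson's theorem \cite[Ch.~XII]{Dic01}, a finite subgroup of $\PGL_2(\overline\F_\ell)$ lies in a Borel subgroup, or is dihedral, or is isomorphic to $A_4$, $S_4$ or $A_5$, or contains a conjugate of $\PSL_2(\F_\ell)$. In the first case, the quotient of $\Gamma$ by its Sylow $\ell$-subgroup is cyclic and generated by elements of order $p$, so $\Gamma$ has no element of order $3$. A dihedral group has a quotient of order $2$, so it is not generated by elements of order $p$. The three exceptional groups have no element of order $p\ge7$. This proves (1).

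The same reasoning applies to the finite subgroups of $\PGL_2(\Qbar_\ell)$, which are cyclic, dihedral or exceptional. It shows that $\Gamma(\ell^\infty)$ is infinite for every $\ell\ne p$. A proper infinite algebraic subgroup of $\PGL_2$ is solvable, so (3) follows from (1).

Suppose again that $\ell\ge5$. By (1), some element of $\Gamma(\ell^\infty)$ is represented by a matrix $1+X$ with $X$ non-zero and nilpotent modulo $\ell$. Since $X^2\equiv0\pmod\ell$ and $\ell\ge5$, we have $(1+X)^\ell\equiv1+\ell X\pmod{\ell^2}$. By induction,
\[
(1+X)^{\ell^{k-1}}\equiv1+\ell^{k-1}X\pmod{\ell^k}.
\]
This element thus has order $\ell^k$ in $\Gamma(\ell^k)$. Together with (1), this gives $|\Gamma(\ell^k)|\ge\ell^{\max(k,2)}$.

For $\ell=2$ or $3$, the infinite group $\Gamma(\ell^\infty)$ has a non-trivial element which is trivial modulo $\ell^2$. It is represented by a matrix $1+\ell^cX$ with $c\ge2$ and $X$ non-scalar modulo $\ell$, and its order in $\Gamma(\ell^k)$ is $\ell^{k-c}$ for $k\ge c$. These lower bounds imply (2).
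\end{proof}

\subsection{Scalar Frobenius elements}
Let $N(\ell^k)$ be the number of $a\in\F_q^\times$ for which $\Fr_{\F_q,a}$ acts on $V_a/\ell^kV_a$ as a scalar. Let $\Gamma_q(\ell^k)\supset\Gamma(\ell^k)$ be the image in $\PGL_2(R/\ell^k)$ of the arithmetic fundamental group of $\Gm$ over $\F_q$. The point of the next lemma is that its error term is independent of $\ell$ and $k$.

\begin{lemma}\label{lemma:count}
If $\Gamma_q(\ell^k)\ne\Gamma(\ell^k)$, then $N(\ell^k)=0$. Otherwise
\[
\Bigl|N(\ell^k)-\frac q{|\Gamma(\ell^k)|}\Bigr|\le6q^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $Z\to\Gm$ be the connected Galois cover over $\F_q$ with group $\Gamma_q(\ell^k)$, and let $d$ be its degree. The points counted by $N(\ell^k)$ are those which split completely, so $|Z(\F_q)|=dN(\ell^k)$. If the two groups differ, then $Z$ is not geometrically connected and has no rational point.

Otherwise, let $g_Z$ be the genus of $Z$. The points above $0$ have ramification index dividing $3$. The points above $\infty$ have ramification index $p$ and different exponent $2(p-1)$. The Hurwitz formula gives
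\[
2g_Z-2\le d\Bigl(-2+\frac23+\frac{2(p-1)}p\Bigr)<d,
\]
so $2g_Z\le3d$. The smooth completion of $Z$ has at most $2d$ further points. Weil's bound now yields $|dN(\ell^k)-q|\le3dq^{1/2}+2d+1$.
\end{proof}

\section{The structure of $\sha(E)$ away from $p$}\label{s:structure}

\subsection{The level of an orbit}\label{ss:level}
Let $o\in O$ and $a\in o$. The eigenvalues of $\Fr_{\F_o,a}$ on $V_a$ are distinct, by Proposition~\ref{prop:ord}. For $\ell\ne p$ there is therefore a largest integer $e=e_\ell(o)\ge0$ such that $\Fr_{\F_o,a}$ is scalar modulo $\ell^e$. It depends only on the closed point $o$ of $\Gm$ over $\F_r$. We may write
\begin{equation}\label{eq:level}
\Fr_{\F_o,a}=c+\ell^{e}\phi_0,\qquad c\in R,\quad\phi_0\text{ non-scalar modulo }\ell.
\end{equation}
Taking discriminants shows that $\ell^{2e}$ divides $4r^{|o|}-A_o^2$ in $R$, and hence divides its norm in $\Z$. So $m(o)=\prod_{\ell\ne p}\ell^{e_\ell(o)}$ is an integer, and
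\begin{equation}\label{eq:trivial}
m(o)^2\le\Nm\bigl(4r^{|o|}-A_o^2\bigr)\le\bigl(4r^{|o|}\bigr)^g.
\end{equation}

\begin{thm}\label{thm:structure}
For every $p\ge7$, the prime-to-$p$ part of $\sha(E)$ is
\[
\sha(E)'\cong\bigoplus_{o\in O}\bigl(\Z/m(o)\Z\bigr)^2.
\]
\end{thm}

We fix a prime $\ell\ne p$ and prove two lemmas. The curves $C^\circ$ and $C$ and the surface $U$ are those of \S\ref{ss:product}. Since $C\smallsetminus C^\circ$ is a single point, $\overline C$ and $\overline C{}^\circ$ have the same $H^0$ and $H^1$ with $\ell$-adic or $\ell$-power torsion coefficients, while $H^2(\overline C{}^\circ)=0$.

\begin{lemma}\label{lemma:Br}
We have $\sha(E)[\ell^\infty]\cong\Br(U)[\ell^\infty]$.
\end{lemma}

\begin{proof}
By a theorem of Artin and Grothendieck, $\sha(E)\cong\Br(\EE)$; see \cite[Lect.~3]{Ulm11}. We use the following standard facts about $\ell$-primary Brauer groups \cite[Ch.~3]{CTS21}. The Brauer group of a smooth variety consists of the classes over its function field whose residues along all prime divisors vanish. If the variety is proper, its classes have trivial residue at every divisorial valuation of the function field. Residues commute with corestriction. The first two facts give $\Br(\EE)[\ell^\infty]\subset\Br(U)[\ell^\infty]$.

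Put $Y=C\times C$ and $Y^\circ=C^\circ\times C^\circ$. By the K\"unneth formula, restriction from $\overline Y$ to $\overline Y{}^\circ$ is an isomorphism on $H^1(-,\mu_{\ell^k})$. On $H^2(-,\mu_{\ell^k})$ it is the projection onto the Galois-stable summand $H^1\otimes H^1$. The Hochschild--Serre spectral sequence over $\F_r$ then shows that $H^2(Y,\mu_{\ell^k})\to H^2(Y^\circ,\mu_{\ell^k})$ is onto. By the Kummer sequence, so is $\Br(Y)[\ell^k]\to\Br(Y^\circ)[\ell^k]$.

Now let $\xi\in\Br(U)[\ell^\infty]$. Its pull-back under \eqref{eq:cover} extends to $Y$, and so has trivial residue at every divisorial valuation. The same is then true of the corestriction of this pull-back, which is $q\xi$. Since $\ell\nmid q$, it follows that $\xi\in\Br(\EE)$.
\end{proof}

\begin{lemma}\label{lemma:coinv}
Let $M=\bigl(H^1(\overline C,\Z_\ell)\otimes H^1(\overline C,\Z_\ell)\bigr)(1)^G$, and let $F$ be the Frobenius of $\F_r$ acting on $M$. Then $\Br(U)[\ell^\infty]$ is isomorphic to the torsion subgroup of $M/(F-1)M$.
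\end{lemma}

\begin{proof}
The order of $G$ is prime to $\ell$, so the cohomology of $\overline U$ is the $G$-invariant part of that of $\overline Y{}^\circ$. We have $H^1(\overline C{}^\circ)^G=H^1(\overline\A{}^1)=0$. Hence $H^1(\overline U,\mu_{\ell^k})=0$ and $H^2(\overline U,\mu_{\ell^k})=M/\ell^kM$. The Hochschild--Serre spectral sequence gives $H^2(U,\mu_{\ell^k})=(M/\ell^kM)^F$. In the limit over $k$, the Kummer sequence becomes
\[
0\to\Pic(U)\otimes\Q_\ell/\Z_\ell\to(M\otimes\Q_\ell/\Z_\ell)^F\to\Br(U)[\ell^\infty]\to0.
\]
The first group is divisible. The last is finite, by Lemma~\ref{lemma:Br} and Theorem~\ref{thm:BSD}. So the last group is the quotient of the middle one by its maximal divisible subgroup. The Smith normal form of $F-1$ on the free module $M$ identifies this quotient with the torsion subgroup of $M/(F-1)M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
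For $a\in\F_q$, the function $\eta=\sum_{i=0}^{\nu n-1}(az)^{p^i}$ on $C^\circ$ is defined over $\F_r(a)$ and satisfies $\eta^p-\eta=af(u)$. These functions decompose the direct image of $R$ under $\overline C{}^\circ\to\overline\A{}^1$ into its $G$-eigensheaves $\LL_{\psi(af)}$, and the inclusion of the summand indexed by $a$ is defined over $\F_r(a)$. Therefore
\[
H^1(\overline C,R)=\bigoplus_{a\in\F_q^\times}V_a.
\]
Frobenius permutes cyclically the summands indexed by an orbit $o$, and $F^{|o|}$ acts on $V_a$ as $\Fr_{\F_o,a}$. Poincar\'e duality on $\overline C$ identifies $V_{-a}(1)$ with the $R$-dual of $V_a$, so
\[
M\otimes R=\bigoplus_{a\in\F_q^\times}V_a\otimes V_{-a}(1)=\bigoplus_{a\in\F_q^\times}\End_R(V_a).
\]
Choose one $a$ in each orbit $o$, and write $\phi=\Fr_{\F_o,a}$. The module of coinvariants of $F$ on $M\otimes R$ is the direct sum, over $o\in O$, of the cokernels of the maps $X\mapsto\phi X\phi^{-1}-X$ on $\End_R(V_a)$.

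In the notation of \eqref{eq:level}, $\phi X\phi^{-1}-X=\ell^e[\phi_0,X\phi^{-1}]$. The centralizer of a non-scalar $2\times2$ matrix over a field has dimension $2$. So $[\phi_0,-]$ has rank $2$ over both the fraction field and the residue field of $R$, and its elementary divisors are $1,1,0,0$. The cokernel attached to $o$ is thus $R^2\oplus(R/\ell^{e})^2$. By the two lemmas,
\[
\sha(E)[\ell^\infty]\otimes_{\Z_\ell}R\cong\bigoplus_{o\in O}\bigl(R/\ell^{e_\ell(o)}\bigr)^2.
\]
Since $R$ is unramified over $\Z_\ell$, the group $\sha(E)[\ell^\infty]$ has the same elementary divisors.
\end{proof}

\section{Archimedean size of $\sha(E)$ and $\Reg(E)$}\label{s:size}
The purpose of this section is to prove the following result.

\begin{thm}\label{thm:main}
Fix $r$, and let $q=r^n$ tend to infinity through squares.
\begin{enumerate}
\item If $p=7$ or $p=13$, then $|\sha(E)|=H(E)^{o(1)}$ and $\Reg(E)=H(E)^{1+o(1)}$.
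\item If $p=7$ or $p=13$, and $p\nmid n$, then
\[
\log|\sha(E)|\asymp\frac qn\qquad\text{and}\qquad\log\Reg(E)=\log H(E)+\frac qn\bigl(\log n+O(1)\bigr).
\]
\item If $p=11$ or $p=17$, then $\Reg(E)\ge H(E)^{1-4/(p-1)-o(1)}$.
\end{enumerate}
\end{thm}

We first bound the prime powers dividing a level $m(o)$. We then estimate $\sha(E)'$ and $L^*(E)$ in turn.

\begin{lemma}\label{lemma:range}
Let $o$ be a long orbit. Every prime power dividing $m(o)$ is at most $2^{g+1}q^{\lfloor p/6\rfloor/4}$.
\end{lemma}

\begin{proof}
As $q$ is a square, the numbers $x_\pm=2q^{1/2}\pm A_o$ are integers of $\Q(\mu_p)^+$. All their conjugates have absolute value at most $4q^{1/2}$. By Proposition~\ref{prop:ord}, all their conjugates have $p$-adic valuation $b\nu n/(p-1)$. So $\Nm(x_\pm)$ is a non-zero integer, of absolute value at most $4^gq^{g/2}$ and divisible by $q^{b/2}$. By \eqref{eq:constants}, its prime-to-$p$ part is at most $4^gq^{\lfloor p/6\rfloor/2}$.

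Let $\ell^e$ divide $m(o)$. By \S\ref{ss:level}, $\ell^{2e}$ divides $x_+x_-$ in $R$. Since $x_++x_-=4q^{1/2}$, one of the two factors divides $4$ in $R$. So $\ell^{2e}$ divides $4x_\pm$ for one choice of sign, and then it divides the integer $4\Nm(x_\pm)$. Hence $\ell^{2e}\le4^{g+1}q^{\lfloor p/6\rfloor/2}$.
\end{proof}

\begin{prop}\label{prop:sha-size}
If $7\le p\le17$, then $\log|\sha(E)'|\asymp q/n$ as $q\to\infty$.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:structure}, $\log|\sha(E)'|=2\sum_o\log m(o)$. The short orbits contribute $O(q^{1/2})$, by \eqref{eq:orbits} and \eqref{eq:trivial}.

Since $p\le17$, we have $\lfloor p/6\rfloor\le2$. By Lemma~\ref{lemma:range}, the prime powers dividing the level of a long orbit are at most $B=2^{g+1}q^{1/2}$. A given $\ell^k$ divides the level of at most $N(\ell^k)/n$ long orbits. Lemma~\ref{lemma:count} therefore gives
\[
n\sum_{o\text{ long}}\log m(o)\le\sum_{\ell^k\le B}N(\ell^k)\log\ell
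\le q\sum_{\ell^k\le B}\frac{\log\ell}{|\Gamma(\ell^k)|}+6q^{1/2}\sum_{\ell^k\le B}\log\ell,
\]
where $\ell\ne p$ throughout. The first term is $O(q)$ by Proposition~\ref{prop:monodromy}(2). The second is $O(q^{1/2}B)=O(q)$ by Chebyshev's bound. This proves the upper estimate.

For the lower estimate, let $\ell$ be the least prime congruent to $1$ modulo $p$, so that $R=\Z_\ell$. The group $\Gamma_q(\ell)$ is generated by Frobenius elements. Their determinants are powers of $q$, hence squares, so $\Gamma_q(\ell)\subset\PSL_2(\F_\ell)$. Proposition~\ref{prop:monodromy}(1) then forces $\Gamma_q(\ell)=\Gamma(\ell)$, and Lemma~\ref{lemma:count} gives $N(\ell)\gg q$ for large $q$. At most $2q^{1/2}$ of the points counted lie in short orbits. So $\ell$ divides $m(o)$ for $\gg q/n$ orbits.
\end{proof}

\begin{prop}\label{prop:product}
For every $p\ge7$,
\[
\log\bigl(\Reg(E)|\sha(E)|\bigr)=\log H(E)+\frac qn\bigl(\log n+O(1)\bigr).
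\]
\end{prop}

\begin{proof}
By \S\ref{ss:fibers}, $1\le\prod_vc_v\le3\cdot2^{|O|+1}$. In view of Theorem~\ref{thm:BSD}, Proposition~\ref{prop:basic}(1), \eqref{eq:orbits} and \eqref{eq:L*}, it suffices to show that
\begin{equation}\label{eq:goal}
-\sum_{o\in O}\log\sin\theta_o\ll q/n.
\end{equation}

For a field $\F$ with $Q$ elements, $4Q\sin^2\theta_\F(a)=4Q-A_\F(a)^2$ is a non-zero integer of $\Q(\mu_p)^+$ whose conjugates lie in $[0,4Q]$. Its norm is at least $1$, so
\begin{equation}\label{eq:liouville}
\sin^2\theta_\F(a)\ge(4Q)^{-g}.
\end{equation}
In particular, the short orbits contribute $O(q^{1/2})$ to \eqref{eq:goal}.

Write $\theta(a)=\theta_{\F_q}(a)$ and $S_k(\theta)=\sin((k+1)\theta)/\sin\theta$, and take any prime $\ell\ge5$ other than $p$. For $k\ge1$, the sheaf $\Sym^k(\VV\otimes\Qbar_\ell)$ has no geometric coinvariants, by Proposition~\ref{prop:monodromy}(3). It is tame at $0$ and its breaks at $\infty$ are at most $1$. Its compactly supported cohomology on $\Gm$ is therefore concentrated in degree $1$, and has dimension at most $k+1$. Deligne's theorem \cite{Del80} gives
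\[
\Bigl|\sum_{a\in\F_q^\times}S_k(\theta(a))\Bigr|\le(k+1)q^{1/2}.
\]
For an integer $J\ge1$ we have $S_{J-1}^2=S_0+S_2+\dots+S_{2J-2}$, so that $\sum_aS_{J-1}(\theta(a))^2\le q+J^2q^{1/2}$. If $\sin\theta\le1/J$, then $\theta$ is within $\pi/(2J)$ of $0$ or $\pi$, and $|S_{J-1}(\theta)|\ge2J/\pi$. Hence
\[
\bigl|\{a\in\F_q^\times:\sin\theta(a)\le1/J\}\bigr|\ll q/J^2+q^{1/2}.
\]
We sum this over $J=2^j$. By \eqref{eq:liouville}, only the range $0\le j\ll\log q$ is needed, and we obtain
\[
-\sum_{a\in\F_q^\times}\log\sin\theta(a)\ll q+q^{1/2}\log q\ll q.
\]
All the terms $-\log\sin\theta(a)$ are non-negative, and each long orbit occurs $n$ times in this sum. This proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $7\le p\le17$, Corollary~\ref{cor:p-part} and Proposition~\ref{prop:sha-size} give
\[
0\le\log|\sha(E)|\le\delta\log H(E)+O(q\log n/n).
\]
Since $\log H(E)\asymp q$, parts (1) and (3) follow from Proposition~\ref{prop:product}. Under the hypotheses of part (2), Corollary~\ref{cor:p-part} gives $\sha(E)=\sha(E)'$. The two estimates of (2) then follow from Propositions~\ref{prop:sha-size} and~\ref{prop:product}.
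\end{proof}

\subsection{The remaining cases}
The hypothesis $p\le17$ was used only to confine the prime powers dividing the levels to the range $O(q^{1/2})$. For $p\ge19$, Lemma~\ref{lemma:range} allows larger prime powers, and we have no useful bound on their contribution. For $p=11$ and $17$, we have not determined how the $p$-part of $\Reg(E)|\sha(E)|$ is shared between the two factors.

\end{document}
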